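# A short proof that the normal Chern number is non-negative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandal, Singh and Verma proved Vasconcelos' Positivity Conjecture, $\bar e_1(I)\ge 0$, for analytically unramified local rings with a suitable finite Cohen–Macaulay extension, and in particular for complete local domains of dimension two. We give a proof consisting of one height computation and one chain of inequalities. It works in every dimension and needs only that the completion be equidimensional, so it also proves the later theorem of Goto, Hong and Mandal. It bounds the normal Hilbert function in each degree.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring of dimension $d\ge1$, and $I$ is an $\mathfrak m$-primary ideal of multiplicity $e(I)$. We write $\lambda$ for length and $\overline J$ for the integral closure of an ideal $J$. If $R$ is analytically unramified, a theorem of Rees [Re] gives, for $n\gg0$,

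$$
\lambda\big(R/\overline{I^{n+1}}\big)=e(I)\binom{n+d}{d}-\bar e_1(I)\binom{n+d-1}{d-1}+\cdots+(-1)^d\,\bar e_d(I). \tag{1}
$$

Vasconcelos [V] conjectured that the *normal Chern number* $\bar e_1(I)$ is non-negative. The main theorem of Mandal, Singh and Verma is the following.

**Theorem A** ([MSV, Corollary 1.3]). *Let $R$ be analytically unramified, and let $R'$ be its integral closure in its total ring of fractions. Then $\bar e_1(I)\ge0$ in each of the following cases.*

1. *There is a finite extension $R\subseteq S$, birational or with $\lambda(S/R)<\infty$, such that $S$ is a Cohen–Macaulay $R$-module.*
2. *$R$ is Cohen–Macaulay.*
3. *$d=1$.*
4. *$R'$ is a Cohen–Macaulay $R$-module.*
5. *$d=2$ and all maximal ideals of $R'$ have the same height.*
6. *$R$ is a complete local domain of dimension two.*

### Known proofs

The three earlier proofs all pass to a Cohen–Macaulay algebra.

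- Mandal, Singh and Verma compare $R$ with a finite Cohen–Macaulay extension. In dimension two the extension comes from finiteness of normalization and Serre's criterion.
- Goto, Hong and Mandal [GHM] proved $\bar e_1(I)\geq 0$ whenever $\widehat R$ is reduced and equidimensional. They descend to dimension two by repeatedly normalizing and cutting by a generic element. This requires a theorem on specialization of integral closures, going back to Itoh and to Hong and Ulrich.
- Ma and Quy [MQ, proof of Theorem 3.1] proved inequality (3) below under the same hypothesis. They use limit closures and the existence of big Cohen–Macaulay algebras, due to Hochster–Huneke and André.

Separately, Ma, Quy and Smirnov [MQS, Theorem 6] deduced $\lambda(R/\overline I)\le e(I)$, for $\widehat R$ equidimensional, from Ratliff's colon-capturing theorem [Ra].

### What is new

**Theorem B.** *Suppose that $\widehat R$ is equidimensional. Then for every $n\ge0$,*

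$$
\lambda\big(\overline{I^n}/\overline{I^{n+1}}\big)\le e(I)\binom{n+d-1}{d-1}, \tag{2}
$$

*and hence*

$$
\lambda\big(R/\overline{I^{n+1}}\big)\le e(I)\binom{n+d}{d}. \tag{3}
$$

*In particular, $\bar e_1(I)\ge0$ if $R$ is also analytically unramified.*

Theorem B contains all six cases of Theorem A, as we check in Section 3. The contribution of this note is its proof. To my knowledge, the degree-by-degree bound (2) is also new in this generality for $n\geq 1$.

The idea is to work with powers of an ideal $K$ generated by only $d-1$ parameters. The rings $R/K^{n+1}$ have dimension one, where removing torsion is enough to turn multiplicity into length. The torsion is integral over $K^{n+1}$, and the multiplicity is bounded by counting monomials. No normalization, specialization theorem or Cohen–Macaulay extension, finite or big, is needed, and there are no cases.

The use of colon-capturing follows the case $n=0$ in [MQS]. The lemma below is a special case of Ratliff's theorem ([Ra]; see [HS, Theorem 5.4.1]). We prove it directly, using the classical device of adjoining the fractions $J/f$ to test whether $f\in\overline J$.

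## 2. Proof of Theorem B

Besides Krull's height theorem, we use the following textbook facts.

**(a) Integral closure.** Integral dependence on an ideal can be tested modulo the minimal primes. Integral closure of $\mathfrak m$-primary ideals commutes with completion and with $R\to R(X)=R[X]_{\mathfrak mR[X]}$. See [HS, 1.1.5, 9.1.1, 8.4.2].

**(b) The dimension formula.** Let $R$ be a universally catenary local domain and $A$ a finitely generated $R$-subalgebra of its fraction field. If $P$ is a prime of $A$ over $\mathfrak m$ with $A/P=R/\mathfrak m$, then $\operatorname{ht}P=\dim R$. Rings essentially of finite type over a complete local ring are universally catenary. See [M, Theorems 15.6 and 29.4].

**(c) Multiplicity in dimension one.** Let $y$ be a parameter of a one-dimensional local ring. On finitely generated modules, $e(y;M)=\lim_j\lambda(M/y^jM)/j$ is non-negative and additive in short exact sequences [M, Theorem 14.6]. It equals $\lambda(M/yM)$ if $y$ is a nonzerodivisor on $M$.

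**(d) Cutting to a curve.** If $R/\mathfrak m$ is infinite, then $I$ contains a system of parameters $x_1,\dots,x_{d-1},y$ with
$$e\big(y;R/(x_1,\dots,x_{d-1})\big)=e(I).$$
Indeed, cutting by $d-1$ superficial parameters preserves $e(I)$ [HS, 8.5.7, 11.1.9]. One then takes $y$ to generate a reduction of $I$ in the one-dimensional quotient [HS, 8.3.7, 11.2.1].

**Lemma.** *Let $R$ be equidimensional and universally catenary. Let $x_1,\dots,x_{d-1},y$ be a system of parameters, and put $K=(x_1,\dots,x_{d-1})$. If $f\in R$ and $y^kf\in K^s$ for some $k,s\ge1$, then $f\in\overline{K^s}$.*

*Proof.* The hypotheses persist modulo each minimal prime. By (a), we may therefore assume that $R$ is a domain and $f\ne0$. Let $A=R[K^s/f]$, and let
$$L=\sum_{j\ge1}K^{sj}/f^j$$
be the ideal of $A$ generated by $K^s/f$. If $L=A$, then $1=\sum_{j=1}^r a_j/f^j$ with $a_j\in K^{sj}$. Multiplying by $f^r$ gives an equation of integral dependence of $f$ on $K^s$, as required.

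Otherwise, let $P$ be a prime of $A$ minimal over $L$. It contains $K^s$ and $y^k$, so it lies over $\mathfrak m$. It also contains the algebra generators of $A$, so $A/P=R/\mathfrak m$. Thus $\operatorname{ht}P=d$ by (b). On the other hand, each monomial $u=\prod_i x_i^{c_i}$ of degree $s$ satisfies
$$(u/f)^s=\prod_i(x_i^s/f)^{c_i}.$$
Hence $P$ is minimal over the $d-1$ elements $x_i^s/f$. This contradicts Krull's height theorem. ∎

*Proof of Theorem B.* Replace $R$ by $\widehat R(X)$. This extension is flat and local, and $\mathfrak m$ generates its maximal ideal. So by (a) it preserves $d$, $e(I)$ and the lengths in (2). The new ring has infinite residue field and is universally catenary. It is equidimensional, since its quotients by minimal primes are the rings $(\widehat R/\mathfrak p)(X)$ with $\mathfrak p$ minimal.

Choose $x_1,\dots,x_{d-1},y\in I$ as in (d). Put $K=(x_1,\dots,x_{d-1})$, with $K=0$ if $d=1$. Fix $n\geq 0$, and let
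$$T=\bigcup_{k\ge1}(K^{n+1}:y^k).$$
Then $y$ is a nonzerodivisor on $R/T$, and the Lemma gives $K^{n+1}\subseteq T\subseteq\overline{I^{n+1}}$. We claim that

$$
\begin{aligned}
\lambda\big(\overline{I^n}/\overline{I^{n+1}}\big)
&\le\lambda\big(R/(\overline{I^{n+1}}+yR)\big)\\
&\le\lambda\big(R/(T+yR)\big)\\
&=e(y;R/T)\ \le\ e(y;R/K^{n+1})\\
&\le\binom{n+d-1}{d-1}\,e(y;R/K).
\end{aligned}
$$

The first line follows by taking lengths in the exact sequence
$$R/\overline{I^n}\xrightarrow{\ y\ }R/\overline{I^{n+1}}\longrightarrow R/(\overline{I^{n+1}}+yR)\longrightarrow0.$$
The second holds because $T\subseteq\overline{I^{n+1}}$, and the third follows from (c). For the fourth, filter $R/K^{n+1}$ with factors $K^i/K^{i+1}$, $0\le i\le n$. The $i$-th factor is an $R/K$-module generated by the monomials of degree $i$ in $x_1,\dots,x_{d-1}$. There are $\binom{n+d-1}{d-1}$ monomials of degree at most $n$, so (c) gives the bound.

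Since $e(y;R/K)=e(I)$, this proves (2). Summing (2) over the degrees $0,\dots,n$ gives (3). Comparing (3) with (1) for large $n$ gives $\bar e_1(I)\ge0$. ∎

## 3. Deduction of Theorem A

We need only check that $\widehat R$ is equidimensional in each case.

In cases 3 and 6 this is immediate: a one-dimensional local ring is equidimensional, and so is a local domain.

In cases 1, 2 and 4, the ring $R$ embeds in a finitely generated Cohen–Macaulay $R$-module $S$, necessarily of dimension $d$. (In case 4, $R'$ is finite because $R$ is analytically unramified [HS, 4.6.2].) Every minimal prime $\mathfrak p$ of $\widehat R$ is then associated to the Cohen–Macaulay module $\widehat S\supseteq\widehat R$. Hence $\dim\widehat R/\mathfrak p=d$ by [M, Theorem 17.3].

Case 5 is an instance of case 4. The localizations of $R'$ at its maximal ideals are normal of dimension two, hence Cohen–Macaulay. A system of parameters of $R$ is a system of parameters in each of them, so it is a regular sequence on $R'$. ∎

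In particular, the condition "birational or with $\lambda(S/R)<\infty$" in case 1 can be deleted.

## 4. Complements

Nothing in this section is used above.

**The comparison theorem of [MSV].** Mandal, Singh and Verma derive Theorem A from their Theorem 1.2, which concerns general filtrations. For completeness we prove that statement too. The argument is theirs, with its two cases merged.

A filtration $\mathcal B=\{\mathcal B_n\}$ is *$I$-admissible* if $\mathcal B_{n+k}\subseteq I^n\subseteq\mathcal B_n$ for some $k$ and all $n$. The coefficients $e_1(\mathcal B)$ and $e_1(I,S)$ are defined as in (1) from the Hilbert polynomials of $\lambda(R/\mathcal B_{n+1})$ and $\lambda_R(S/I^{n+1}S)$.

**Proposition.** *Let $R\subseteq S$ be a finite extension with $\dim_R(S/R)<d$. Let $\mathcal B$ be an $I$-admissible filtration with $R\cap I^nS\subseteq\mathcal B_n$ for $n\gg0$. Then $e_1(\mathcal B)\ge e_1(I,S)$.*

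*Proof.* For $n\gg0$, the module $R/\mathcal B_n$ is a subquotient of $S/I^nS$, so its length is no larger. Both Hilbert polynomials have degree $d$ and multiplicity $e(I)$, the first by admissibility and the second because $\dim(S/R)<d$. Comparing the next coefficients gives the claim. ∎

The dimension hypothesis holds if $S/R$ has finite length. It also holds if the extension is birational, since a nonzerodivisor then kills $S/R$.

**Equality in (3).** By (2), the difference between the right and left sides of (3) is non-negative and non-decreasing in $n$. So equality in (3) for a single $n$ forces $\lambda(R/\overline I)=e(I)$. When $\widehat R$ is unmixed, this last equality implies that $R$ is regular, by [MQS, Corollary 12].

**Sharpness.** Equality holds in (2) for the maximal ideal of a regular local ring. Equidimensionality cannot be omitted, as observed in [MSV, §2]. For example, let $R=k[[x,y,z]]/(xz,yz)$. Its associated graded ring is reduced, so the powers of $\mathfrak m$ are integrally closed. Here $d=2$, $e(\mathfrak m)=1$ and $\lambda(\mathfrak m^n/\mathfrak m^{n+1})=n+2$ for $n\ge1$. Thus $\bar e_1(\mathfrak m)=-1$.
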